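\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm, 235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, citecolor=blue, urlcolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Unirational parametrizations of coprime degrees]{Unirational parametrizations of coprime degrees from a sum of two cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang--Yu--Zhu that the smooth cubic threefolds in a certain $2$-dimensional family have unirational parametrizations of degrees $2$ and $3$. For each degree, one substitution turns the equation of the cubic into that of a hyperbola. The same substitutions work in every dimension at least three.
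\end{abstract}

\maketitle

\section{Introduction}

A \emph{unirational parametrization of degree $d$} of an $n$-dimensional variety $X$ is a dominant rational map $\P^n\dashrightarrow X$ of degree $d$. Thus $X$ is unirational if some degree occurs, and rational if degree $1$ occurs. Over $\C$, the two notions differ from dimension three on, by the work of Iskovskikh--Manin \cite{IM71}, Clemens--Griffiths \cite{CG72} and Artin--Mumford \cite{AM72}. For instance, a smooth cubic threefold always has a parametrization of degree $2$ and never has one of degree $1$ (\cite[Appendix B and Theorem 13.12]{CG72}). Many obstructions to rationality are annihilated by the degree of any parametrization, which leads to the following problem (see e.g. \cite[Remark 3.9]{CT17} and \cite[Chapter 6, Remark 5.17]{Huy23}).

\begin{Problem}
Can a variety have two unirational parametrizations whose degrees are coprime and still fail to be rational?
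\end{Problem}

Parametrizations of odd degree have been constructed for many special cubic fourfolds (see \cite{HT01}, \cite{Lai17}, \cite{Sin26}). The problem was settled by Yang--Yu--Zhu \cite{YYZ25}, who found such parametrizations for cubic threefolds. Since then Tschinkel--Zhang \cite{TZ26} have obtained, by means of universal torsors, the related result that some smooth cubic threefolds are stably rational.

The purpose of this paper is to give a simpler proof of the main result of \cite{YYZ25}. For $a,b\in\C$, let $X_{a,b}\subset\P^4$ be the cubic threefold defined by
\begin{equation}\label{eq:family}
F_{a,b}=xy(x+y+av)+zw(z+w+bv)+v^3.
\end{equation}
Up to rescaling the variables, these are exactly the equations in \cite[Theorem 3.3]{YYZ25}.

\begin{theorem}[Yang--Yu--Zhu]\label{thm:main}
Every smooth $X_{a,b}$ has unirational parametrizations of degrees $2$ and $3$. The smooth $X_{a,b}$ form a $2$-dimensional family in the moduli space of cubic threefolds.
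\end{theorem}

Our argument does not depend on the dimension (Theorem \ref{thm:detailed}), so it also gives the next statement directly. For odd $n\ge5$, the existence of coprime degrees was deduced in \cite[Theorem 1.2]{YYZ25} from the threefold case and a result of Colliot-Th\'el\`ene \cite{CT17}.

\begin{theorem}\label{thm:separated}
Let $X$ be a smooth complex cubic hypersurface of dimension $n\ge3$. Suppose that its equation is a sum of forms in disjoint sets of variables, each set having at most three elements. Then $X$ has unirational parametrizations of degrees $2$ and $3$.
\end{theorem}

Here is the idea of the proof. In the chart $v=1$, adjoin a cube root $t$ of $zw^2/(xy^2)$. Then two terms of \eqref{eq:family} combine into a sum of two cubes,
\[
x^2y+z^2w=\frac{p^3+q^3}{s},\qquad\text{where}\quad p=xy,\quad q=\frac{zw}{t},\quad s=xy^2,
\]
and all the other terms have degree at most one in $p,q,s$. Writing $s=r(p+q)$ cancels a factor of $p^3+q^3$. What remains is a conic in $p,q$ over $\C(r,t)$ with quadratic part $p^2-pq+q^2$. This form splits over $\C$, so the conic is a hyperbola, and the triple cover is rational.

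The family \eqref{eq:family} and the idea of using monomial substitutions are taken from \cite{YYZ25}, and our triple cover is birational to theirs (Remark \ref{rem:compare}). What is new is the way in which the cover is constructed and shown to be rational. In \cite{YYZ25}, both $X_{a,b}$ and its cover arise as quotients of an auxiliary cubic threefold, by groups of orders $9$ and $3$. These quotients are identified by the Noether--Cremona method developed there, using two rings of invariants, four Noether--Cremona transformations and a normal form for cubics with a given automorphism of order $3$. The proof below needs none of these. It consists of the identity \eqref{eq:conic3} and a count of cube roots.

In dimension three we obtain no cubics beyond those of \cite{YYZ25}. Our substitution uses the shape of both of the first two summands of \eqref{eq:family}, and one may ask whether one of them is enough.

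\begin{question}
Let $l$ and $h$ be a linear and a cubic form in $z,w,v$. If the threefold $xy(x+y+l)+h=0$ is smooth, does it have a unirational parametrization of odd degree?
\end{question}

\section{Reduction to a hyperbola}\label{s:hyperbola}

This section contains the two parametrizations (Theorems \ref{thm:three} and \ref{thm:two}). We allow the ground field to be nonclosed, so that further variables can later be treated as constants.

\subsection{Set-up}
Throughout the section, $K$ is a field of characteristic $\ne2,3$ containing a primitive cube root of unity $\xi$, and points have coordinates in an algebraic closure of $K$. We fix $a,b,c\in K$ with $c\ne0$, and let $V\subset\A^4$ be the hypersurface defined by
\[
f=xy(x+y+a)+zw(z+w+b)+c.
\]
The cubic part of $f$ defines a smooth surface in $\P^3$, so $f$ is absolutely irreducible. Since $f$ is not homogeneous, it divides no nonzero homogeneous polynomial. Hence
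\[
V^\circ=V\cap\{xyzw(x^2y+z^2w)\ne0\}
\]
is dense in $V$. Both of our covers of $V$ will be of the following kind.

\begin{lemma}\label{lem:hyperbola}
Let $Q$ be a product of two independent linear forms in $K[p,q]$, and let $\alpha,\beta\in K[r,t]$. Then the hypersurface
\[
Y=\{Q(p,q)+r(\alpha p+\beta q+c)=0\}\subset\A^4_{(p,q,r,t)}
\]
is geometrically irreducible and rational over $K$.
\end{lemma}

\begin{proof}
A linear change of $p,q$ preserves the shape of the equation, so we may assume $Q=pq$. In the coordinates $u=p+r\beta$, $u'=q+r\alpha$, $r$, $t$, the equation reads
\[
uu'=r(r\alpha\beta-c).
\]
The right side is a polynomial in $r,t$, which is nonzero because $c\ne0$. So the equation has degree one in $u'$, with coprime coefficients. Therefore it is absolutely irreducible, and $K(Y)=K(u,r,t)$.
\end{proof}

\subsection{The first substitution}
We use the factorization of a sum of two cubes.

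\begin{theorem}\label{thm:three}
The threefold $V$ has a unirational parametrization of degree $3$ over $K$.
\end{theorem}

\begin{proof}
Put $s=r(p+q)$. On the open subset $\{pqst\ne0\}$ of $\A^4_{(p,q,r,t)}$, define a morphism $\pi$ to $\A^4$ by
\begin{equation}\label{eq:pi}
(x,y,z,w)=\Big(\frac{p^2}{s},\ \frac{s}{p},\ \frac{q^2}{st},\ \frac{st^2}{q}\Big).
\end{equation}
The six nonconstant monomials of $f$ become
\begin{equation}\label{eq:monomials}
xy=p,\quad zw=tq,\quad xy^2=s,\quad zw^2=t^3s,\quad x^2y=\frac{p^3}{s},\quad z^2w=\frac{q^3}{s}.
\end{equation}
Since $(p^3+q^3)/s=(p^2-pq+q^2)/r$, we get
\begin{equation}\label{eq:conic3}
r\cdot(f\circ\pi)=p^2-pq+q^2+r\big(r(1+t^3)(p+q)+ap+btq+c\big).
\end{equation}
Here $p^2-pq+q^2=(p+\xi q)(p+\xi^2q)$. By Lemma \ref{lem:hyperbola}, the right side of \eqref{eq:conic3} defines a geometrically irreducible rational threefold $Y$, and $\pi^{-1}(V)$ is an open subset of $Y$.

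It remains to count the preimages of a point $(x,y,z,w)\in V^\circ$. By \eqref{eq:monomials}, any preimage satisfies
\begin{equation}\label{eq:inverse}
t^3=\frac{zw^2}{xy^2},\qquad p=xy,\qquad q=\frac{zw}{t},\qquad r=\frac{xy^2}{p+q}.
\end{equation}
Conversely, each of the three choices of $t$ in \eqref{eq:inverse} gives a preimage. Indeed, $r$ is well defined because $p^3+q^3=xy^2(x^2y+z^2w)\ne0$. We then have $s=xy^2$ and $st^3=zw^2$, so \eqref{eq:pi} returns the given point. Thus $\pi\colon Y\dashrightarrow V$ is dominant, and its general fiber has exactly three points. It is separable, since $K(Y)=K(V)(t)$ with $t^3\in K(V)$ by \eqref{eq:inverse}. Hence it has degree $3$.
\end{proof}

\begin{remark}
There is classical geometry behind this computation. In the coordinates $p,q,s$, the cover is the cubic surface
\[
p^3+q^3+s\big((1+t^3)s+ap+btq+c\big)=0
\]
over $K(t)$. Its projective closure contains two skew lines, namely $\{p+q=s=0\}$ and the line $\{p+\xi q=0\}$ in the plane at infinity. The function $r$ is the projection from the first line, and the second line is a section of the resulting conic bundle. This is the usual proof that a cubic surface with two skew lines is rational.
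\end{remark}

\subsection{The second substitution}
Parametrizations of degree $2$ of smooth cubics are classical (see \cite[Appendix B]{CG72}). To keep the paper self-contained, we note that for $V$ one comes from a difference of two squares.

\begin{theorem}\label{thm:two}
The threefold $V$ has a unirational parametrization of degree $2$ over $K$.
\end{theorem}

\begin{proof}
On $\{rt\ne0\}\subset\A^4_{(p,q,r,t)}$, define $\pi'$ by $(x,y,z,w)=(p/r,\ r,\ q/(rt),\ -rt^2)$. Then
\[
r\cdot(f\circ\pi')=p^2-q^2+r\big(r(p+t^3q)+ap-btq+c\big),
\]
and Lemma \ref{lem:hyperbola} applies to the right side. A point of $V^\circ$ has exactly two preimages, given by $t^2=-w/y$, $r=y$, $p=xy$ and $q=yzt$. We conclude as in Theorem \ref{thm:three}.
\end{proof}

\section{Proof of the main theorem}

We now return to the complex numbers. We first apply Section \ref{s:hyperbola} to cubics of any dimension (Theorem \ref{thm:detailed}), and then check that the parameters $a,b$ in \eqref{eq:family} give two moduli (Lemma \ref{lem:moduli}).

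\begin{theorem}\label{thm:detailed}
Let $n\ge3$, and let $X\subset\P^{n+1}$ be a smooth cubic hypersurface with equation
\begin{equation}\label{eq:general}
xy(x+y+l_1)+zw(z+w+l_2)+h=0,
\end{equation}
where $l_1,l_2$ are linear forms (possibly zero) and $h$ is a cubic form in the remaining variables $v_0,\dots,v_{n-3}$. Then $X$ has unirational parametrizations of degrees $2$ and $3$.
\end{theorem}

\begin{proof}
We have $h\ne0$, since otherwise $X$ is singular along $\{x=y=z=w=0\}$. Set $v_0=1$ and $K=\C(v_1,\dots,v_{n-3})$, so that $K=\C$ when $n=3$. With $(a,b,c)=(l_1,l_2,h)$, we have $\C(X)=K(V)$. By Theorems \ref{thm:three} and \ref{thm:two}, this field has extensions of degrees $3$ and $2$ which are purely transcendental over $K$, and hence over $\C$.
\end{proof}

Let $M$ be the moduli space of smooth cubic threefolds. Its points are the $\GL_5$-orbits of nonsingular cubic forms in five variables (see \cite[Chapter 3]{Huy23}).

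\begin{lemma}\label{lem:moduli}
The open set $B=\{(a,b)\in\C^2\mid X_{a,b}\text{ is smooth}\}$ contains the origin, and its image in $M$ has dimension $2$.
\end{lemma}

\begin{proof}
The partial derivatives of $F_{0,0}$ are
\[
2xy+y^2,\quad x^2+2xy,\quad 2zw+w^2,\quad z^2+2zw,\quad 3v^2.
\]
They have no common zero in $\P^4$, so $(0,0)\in B$. The tangent space at $F_{0,0}$ to its orbit is the degree $3$ part $J_3$ of the ideal which they generate. The tangent space to the plane $\{F_{a,b}\}$ consists of the forms $(axy+bzw)v$. Suppose that such a form lies in $J_3$. Comparing the terms of degree one in $v$, we see that $axy+bzw$ is a linear combination of the first four derivatives. The coefficients of $y^2,x^2,w^2,z^2$ force this combination to be trivial, so $a=b=0$.

Thus the two tangent spaces meet only in $0$, and the origin is an isolated point of its fiber under $B\to M$. By the theorem on the dimension of fibers, the image has dimension $2$.
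\end{proof}

The theorems of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine the case $n=3$ of Theorem \ref{thm:detailed} with Lemma \ref{lem:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separated}]
Since $X$ is smooth, all $n+2\ge5$ variables occur, and each summand is a nonsingular form in its own variables. Merge the summands in one variable in pairs until at most one of them is left. Then at least two summands are binary or ternary.

A nonsingular binary cubic is $xy(x+y)$ in suitable coordinates. A nonsingular ternary cubic can be put in Hesse form, and
\[
x_1^3+x_2^3+v^3-3\lambda x_1x_2v=m_0m_1m_2+(1-\lambda^3)v^3,\qquad\text{where } m_j=\xi^jx_1+\xi^{2j}x_2+\lambda v.
\]
As $m_0+m_1+m_2=3\lambda v$, in the coordinates $x=-m_1$, $y=-m_2$, $v$ this is $xy(x+y+3\lambda v)+(1-\lambda^3)v^3$. Rewriting two summands in this way brings the equation of $X$ to the form \eqref{eq:general}, and Theorem \ref{thm:detailed} applies.
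\end{proof}

\begin{remark}\label{rem:compare}
In the chart $x_2=1$, the auxiliary cubic of \cite[Theorem 3.1]{YYZ25} is
\[
Z=\{x_1^3+x_3^3+x_4^3+x_5^3+ax_1x_3+bx_4x_5+1=0\}.
\]
The map $(x,y,z,w)=(x_1^2/x_3,\ x_3^2/x_1,\ x_5^2/x_4,\ x_4^2/x_5)$ identifies $X_{a,b}$ birationally with the quotient of $Z$ by the group $G$ of order $9$ used there. Our cube root becomes $t=x_4/x_3$, and its stabilizer in $G$ is the subgroup $G_1$ of \cite[Theorem 3.2]{YYZ25}. So the threefold $Y$ in the proof of Theorem \ref{thm:three} is birational to $Z/G_1$.
\end{remark}

\begin{remark}
As in \cite[Remark 3.8]{YYZ25}, Theorem \ref{thm:main} holds over every algebraically closed field of characteristic $\ne2,3$. Our proof used characteristic zero only to identify $J_3$ with the tangent space to the orbit. In general $J_3$ is contained in that tangent space, and equality holds here because $\dim J_3=25=\dim\GL_5$. This is clear in coordinates in which $F_{0,0}$ is a sum of five cubes.
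\end{remark}

\end{document}
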